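\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}

\begin{document}
\title[Invariant $(-1)$-spheres and $G$-Hirzebruch surfaces]
{Invariant $(-1)$-spheres and $G$-Hirzebruch surfaces via homology mod $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Chen's theorem that a symplectic $\Z_n$-action on
$\C\P^2\#\overline{\C\P^2}$ with an invariant $(-1)$-sphere has an invariant
$J$-holomorphic one for a generic invariant $J$. The main tool is an additive mod $n$
homology class attached to a pair of fixed points. It handles all $n$ and all fixed-point
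sets at once, and the given sphere need only be topologically embedded. The same tool
yields Chen's classification of $G$-Hirzebruch surfaces, with no use of
pseudoholomorphic curves.
\end{abstract}

\maketitle

\section{Introduction}

A four-manifold with an action of a finite group $G$ can be blown down equivariantly along
an invariant $(-1)$-sphere. One may ask the sphere to be symplectic, smooth, or merely
locally linear, and each choice leads to its own notion of $G$-minimality. Chen \cite{Ch}
compared these notions for symplectic actions of $G=\Z_n$ on $\C\P^2\#\overline{\C\P^2}$.
He produced an invariant symplectic $(-1)$-sphere from a locally linear one when $n$ is odd
or equal to $2$, and from a smooth one for every $n$. We give a short proof of the
following statement, which contains both results \cite[Theorems 1.1 and 1.2]{Ch}.

\begin{theorem}\label{main}
Let $G=\Z_n$, with $n$ arbitrary, act smoothly on $X=\C\P^2\#\overline{\C\P^2}$, preserving
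a symplectic form $\omega$. Assume that some $G$-invariant, topologically embedded
two-sphere $C\subset X$ has a homology class of square $-1$. Then every generic
$G$-invariant $\omega$-compatible almost complex structure $J$ admits an embedded,
$G$-invariant, $J$-holomorphic $(-1)$-sphere. Hence the action has an invariant
$\omega$-symplectic $(-1)$-sphere.
\end{theorem}

As usual, $X$ is oriented by $\omega^2$, and ``generic'' refers to a residual subset of the
nonempty space of invariant compatible structures. The theorem shows that smoothness of $C$
is unnecessary for even $n$, a point left open in \cite{Ch}. Its proof also shows that an
invariant piecewise linear $(-1)$-sphere need not exist, which answers
\cite[Question 1.3(i)]{Ch}; see Example \ref{example}.

\vspace{1.5mm}

Chen applied his method to the classification of $G$-Hirzebruch surfaces, and ours applies
there too. Put $\zeta=e^{2\pi i/n}$. For $r\in\Z$ and $a,b\in\Z_n$ with $\gcd(a,b,n)=1$, the
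surface $F_r(a,b)$ is the fiberwise compactification of $\O(-r)\to\C\P^1$, where a fixed
generator of $G$ acts by $z\mapsto\zeta^az$ on the base and by $\zeta^b$ on the line over
$0$. An equivariant diffeomorphism between two such surfaces is called {\it standard} if it
is composed of the six canonical ones recalled in Section 4. An action is {\it pseudo-free}
if it is free outside a finite set.

\begin{theorem}\label{class}
If two $G$-Hirzebruch surfaces are related by an orientation-preserving equivariant
diffeomorphism, then they are related by a standard one. For actions which are not
pseudo-free, an orientation-preserving equivariant homeomorphism suffices.
\end{theorem}

The first assertion is \cite[Theorem 1.4]{Ch}. Its pseudo-free case, including the version
for homeomorphisms, is due to Wilczy\'nski; see \cite[\S 1]{Ch}, where the second assertion
is left open.

\vspace{1.5mm}

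We now compare the proofs. The plan for Theorem \ref{main} is Chen's. An invariant $J$ gives
a ruling of $X$ with an invariant section $S$ of square $-2k-1$, genericity restricts the
weights along $S$, and one must use $C$ to show that $k=0$. The difficulty lies in this
last step, because $C$ has no a priori relation to $J$. For pseudo-free actions, \cite{Ch}
uses Freedman--Quinn normal bundles, Wilczy\'nski's topological classification of actions on
$\C\P^2$, and the dimension formula for orbifold Seiberg--Witten moduli spaces. Other actions
need separate arguments, which for even $n>2$ involve adapting $J$ to $C$ and computing local
intersection numbers. The classification requires, in addition, an analysis of equivariant
Gromov limits.

We replace all of this by Lemma \ref{delta}. Two fixed points $x,y$ determine a class
$\delta(x,y)\in H_2(X)/nH_2(X)$. It is additive, and it equals $wC$ if $x,y$ are the poles
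of an invariant sphere $C$ with rotation number $w$. We go from one pole of $C$ to the other
first along $C$, and then along a fiber, the section $S$, and another fiber. Equating the two
answers gives a congruence which genericity forbids unless $k=0$.

No novelty is claimed for $\delta$ itself. It is a homological form of the classical relation
between the degree of an equivariant line bundle on a sphere and its weights at the poles.
Such weights enter the index computations in \cite[\S 3]{Ch}, and have been studied by
Anvari--Hambleton \cite{AH} and Baraglia \cite{B}. Among other work following \cite{Ch},
Chiang--Kessler \cite{CK} showed that the actions in Theorem \ref{main} extend to Hamiltonian
circle actions, and Chakravarthy--Pinsonnault \cite{CP} used the Chen--Wilczy\'nski
classification to study the strata of invariant almost complex structures. None of these
results is used below.

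Section 2 contains three lemmas, from which Theorem \ref{main} is deduced in Section 3.
Section 4 proves Theorem \ref{class} using only the first of them. Homology has integer
coefficients, and an oriented sphere and its class are denoted by the same letter.

\section{Preliminary lemmas}

Fix a generator $g$ of $G=\Z_n$. It has {\it weight} $w\in\Z_n$ on a complex line if it acts
there by $\zeta^w$. By an {\it invariant sphere} we mean an oriented, topologically embedded
two-sphere $C$ which $g$ maps to itself preserving orientation. A periodic
orientation-preserving homeomorphism of the two-sphere is conjugate to a rotation (Brouwer,
Ker\'ekj\'art\'o, Eilenberg; see \cite{CoK}). So we may identify $C$ with $\C\cup\{\infty\}$,
preserving orientation, in such a way that $gz=\zeta^wz$. We call $0$ and $\infty$ the
{\it poles} of $C$, and $w$ the {\it rotation number} at $0$. If $w=0$, any two distinct
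points may serve as poles. On a holomorphic sphere we use a holomorphic coordinate, so that
$w$ is the weight on the tangent line.

\begin{lemma}\label{delta}
Let $G$ act on a simply connected manifold $X$, trivially on $H_2(X)$. There are classes
$\delta(x,y)\in H_2(X)/nH_2(X)$ for $x,y\in X^G$, natural under equivariant homeomorphisms,
such that
\begin{itemize}
\item[(1)] $\delta(x,y)+\delta(y,z)=\delta(x,z)$;
\item[(2)] $\delta(x,y)=0$ if $x$ and $y$ are joined by a path in $X^G$;
\item[(3)] $\delta(x,y)=wC$ if $x,y$ are the poles of an invariant sphere $C$ with rotation
number $w$ at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=1+g+\dots+g^{n-1}$ act on singular chains, so that $N(1-g)=0$. Choose a $1$-chain
$\gamma$ with $\partial\gamma=y-x$. The cycle $(1-g)\gamma$ bounds a $2$-chain $D$. Then $ND$
is a cycle, and we define $\delta(x,y)$ to be its class mod $n$. Adding a cycle $Z$ to $D$
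changes $[ND]$ by $N[Z]=n[Z]$. Any other choice of $\gamma$ has the form $\gamma+\partial B$,
and for it we may use $D+(1-g)B$, which leaves $ND$ unchanged. Thus $\delta$ is well defined
and natural.

For (1), add the chains. For (2), take $\gamma$ in $X^G$ and $D=0$. For (3), let $0\leq w<n$,
let $\gamma$ be the positive real axis in $C$, and let $D$ be the sector
$0\leq\arg z\leq 2\pi w/n$. The $n$ translates of $D$ cover $C$ exactly $w$ times.
\end{proof}

For the rest of this section, let $(X,\omega)$ and the action be as in Theorem \ref{main}.
The sphere $C$ plays no role yet. We use the following standard facts, none of which
involves a group action.

By the classification of symplectic ruled surfaces \cite{M,LL,LM}, which builds on work of
Gromov and Taubes, $(X,\omega)$ is symplectomorphic to the one-point blowup of $\C\P^2$ with
a K\"ahler form. The classes $E$ of the exceptional curve and $F$ of a fiber form a basis of
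$H_2(X)$, have positive area, and satisfy
$$
E^2=-1,\quad E\cdot F=1,\quad F^2=0,\quad c_1(E)=1,\quad c_1(F)=2.
$$
The genus zero Gromov--Witten invariants of $E$, and of $F$ with one point constraint, equal
$1$, as one sees from the complex structure. So by Gromov compactness, for every compatible
$J$, each of $E$ and $F$ is represented by a union of simple $J$-holomorphic spheres with
positive multiplicities, which in the case of $F$ can be required to pass through any given
point \cite[Chapters 5 and 7]{MS}. We also use positivity of intersections, and the adjunction
inequality: a simple $J$-holomorphic sphere of class $A$ has $A^2-c_1(A)+2\geq0$, with
equality exactly when it is embedded \cite[\S 2.6]{MS}.

The next two lemmas are known; compare \cite{AM} and \cite[Lemma 2.3]{Ch} for the first, and
the orbifold dimension count in \cite[\S 3]{Ch} for the second. We include the usual arguments.

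\begin{lemma}\label{ruling}
Let $J$ be $\omega$-compatible. Each point of $X$ lies on a unique embedded $J$-holomorphic
sphere of class $F$, called a fiber. For some $k\geq0$ there is an embedded $J$-holomorphic
sphere $S$ of class $E-kF$, and it meets each fiber once, transversely.
\end{lemma}

\begin{proof}
For a simple sphere of class $\alpha E+\beta F$, the adjunction inequality reads
$$
(\alpha-1)(2\beta-\alpha-2)\geq0 .
$$
If $\alpha\leq0$, this gives $2\beta\leq\alpha+2$, while positivity of area gives
$\beta\geq1$. So the class is $F$ unless $\alpha\geq1$, and the sphere is embedded whenever
$\alpha\leq1$. Now compare coefficients of $E$. A union of spheres representing $F$ must be a
single sphere of class $F$. One representing $E$ must consist of a single sphere $S$ with
$\alpha=1$ and of $k\geq0$ spheres of class $F$, counted with multiplicity. The remaining
claims follow from $F^2=0$, $S\cdot F=1$ and positivity of intersections.
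\end{proof}

\begin{lemma}\label{generic}
A generic $G$-invariant $\omega$-compatible $J$ has the following property. Let $S$ be an
embedded invariant $J$-holomorphic sphere with $S^2=-r<0$ and poles $p,q$. Suppose that some
generator $g$ of $G$ has weight $1$ on $T_pS$ and weight $b$ on the normal line at $p$. Then
the normal weight at $q$ is $b+r$, and none of $b+1,\dots,b+r-1$ is divisible by $n$.
\end{lemma}

\begin{proof}
There are finitely many generators, so we may fix $g$ and let it act on $\C\P^1$ by
$z\mapsto\zeta z$. Consider pairs $(u,J)$ with $J$ invariant and $u:\C\P^1\to X$ simple,
equivariant and $J$-holomorphic. Since $u$ is simple, the linearization of
$\bar\partial_Ju$ with respect to arbitrary variations of both $u$ and $J$ is onto
\cite[proof of Proposition 3.2.1]{MS}. It commutes with $G$, so by averaging a preimage we see
that it is also onto between the invariant subspaces. The Sard--Smale argument of
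\cite[\S 3.2]{MS} therefore applies to these pairs. It shows that for generic invariant $J$,
the linearized operator $D_u$ of every such $u$ is onto between the invariant subspaces.

Take such a $J$, and let $u$ parametrize $S$ with $u(0)=p$. The operator induced by $D_u$ on
the normal bundle $\nu=u^*TX/T\C\P^1$ is again onto between the invariant subspaces, so it has
nonnegative index there. Discarding its antilinear part, which has order zero, does not change
this index. What remains is the $\bar\partial$-operator of an invariant holomorphic structure
$\nu\cong\O(-r)$. As $H^0(\nu)=0$, we conclude that $H^1(\nu)^G=0$.

Let $s$ be a meromorphic section of $\nu$ with divisor $-r\cdot\infty$. It is unique up to
scale, so $g\cdot s=\zeta^bs$, and hence $g\cdot(z^{-j}s)=\zeta^{b+j}z^{-j}s$. The lemma
follows, because $z^{-r}s$ is a frame at $\infty$ and the \v{C}ech cocycles $z^{-j}s$ on
$\C^*$, for $1\leq j\leq r-1$, form a basis of $H^1(\nu)$.
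\end{proof}

\section{Invariant $(-1)$-spheres of cyclic actions}

\noindent{\bf Proof of Theorem \ref{main}}

\vspace{2mm}

We may assume that the action is effective. The only classes of square $-1$ are $\pm E$, and
$G$ preserves areas, so $G$ fixes $E$. It also fixes the Poincar\'e dual $2E+3F$ of $c_1$.
Hence it acts trivially on $H_2(X)$. Orient $C$ so that its class is $E$; this orientation is
then preserved by $G$.

Take $J$ as in Lemma \ref{generic}, and let $S=E-kF$ be the sphere of Lemma \ref{ruling}.
Since $gS\cdot S=S^2=-2k-1<0$, positivity of intersections shows that $S$ is invariant. It
remains to prove that $k=0$. Suppose that $k\geq1$. Note that $S,F$ is a basis of $H_2(X)$,
in which $C=S+kF$.

Let $\pi(x)$ be the point where the fiber through $x$ meets $S$. If $x$ is fixed, then this
fiber is invariant and $\pi(x)$ is fixed. Lemma \ref{delta} gives $\delta(\pi(x),x)=c(x)F$,
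where $c(x)=0$ if $x\in S$, and otherwise $c(x)$ is the normal weight of $S$ at $\pi(x)$. Let
$x,y$ be the poles of $C$, and let $w$ be the rotation number at $x$. Computing $\delta(x,y)$
along $C$, and then by way of $\pi(x)$ and $\pi(y)$, we obtain
\begin{equation}\label{key}
w(S+kF)=\delta(\pi(x),\pi(y))+\big(c(y)-c(x)\big)F \pmod n .
\end{equation}

We first show that $G$ acts effectively on $S$. Suppose that a subgroup $K\neq1$ fixes $S$
pointwise. Then $S$ is a component of the submanifold $X^K$. Apply \eqref{key} with $K$ in
place of $G$. The first term on the right vanishes, so the coefficient of $S$ gives $w=0$,
that is, $C\subset X^K$. Since $C\cdot S=-k-1\neq0$, the sphere $C$ meets $S$ and therefore
lies in $S$. This is impossible, as $S+kF$ is not a multiple of $S$.

We may thus choose $g$ to have weight $1$ on $T_pS$, where $p,q$ are the poles of $S$. By
Lemma \ref{generic}, the normal weights at $p$ and $q$ have the form $b$ and $b+2k+1$, and
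\begin{equation}\label{gap}
\mbox{none of } b+1,\dots,b+2k \mbox{ is divisible by } n.
\end{equation}
In particular $n>2k$. The set $X^G$ lies in the two disjoint fibers through $p$ and $q$. The
class of $C$ is not a multiple of $F$, so $C\not\subset X^G$ and $w\neq0$. By \eqref{key},
$\pi(x)\neq\pi(y)$, and we label the poles of $C$ so that $\pi(x)=p$ and $\pi(y)=q$. Since
$\delta(p,q)=S$, equation \eqref{key} now says that $w=1$ and
$$
k=c(y)-c(x) \pmod n,\qquad c(x)\in\{0,b\},\quad c(y)\in\{0,b+2k+1\}.
$$
Consequently $n$ divides one of
$$
k,\qquad k+1,\qquad b+k,\qquad b+k+1 .
$$
But $1\leq k<k+1\leq2k<n$. This excludes the first two numbers, and \eqref{gap} excludes the
last two. Hence $k=0$, and $S$ is the required sphere. \qed

\begin{example}\label{example}
Genericity was needed only to obtain \eqref{gap}. Consider $F_3(1,1)$ with $n\geq4$, equipped
with its complex structure and an invariant K\"ahler form. Here $k=b=1$, so \eqref{gap} holds.
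The proof shows that this action has no invariant topologically embedded sphere of square
$-1$, and in particular no piecewise linear one.
\end{example}

\section{Classification of $G$-Hirzebruch surfaces}

In $X=F_r(a,b)$, let $S$ be the zero section, so that $S^2=-r$, and let $F$ be the fiber class.
Call the zero and infinity sections and the fibers over $0$ and $\infty$ the {\it sides} of
$X$, and call their four intersection points the {\it corners}. Let $p$ be the corner on $S$
over $0$. The two fibers have rotation numbers $b$ and $b+ra$ where they meet $S$. The group
$G$ lies in a torus which acts freely off the sides, so each component of the fixed-point set
of a nontrivial subgroup is a side or a corner. By Lemma \ref{delta},
\begin{equation}\label{P}
P:=\{\delta(p,x)\mid x\in X^G\}=\{0,\ bF,\ aS,\ aS+(b+ra)F\}.
\end{equation}

The canonical equivariant diffeomorphisms, as defined in \cite[\S 5]{Ch}, preserve orientation
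and map $F_r(a,b)$ to the following surfaces. Here $m\in\Z$, and equations involving weights
are read in $\Z_n$.
\begin{itemize}
\item[$c_1$:] $F_r(-a,-b)$, by complex conjugation, which preserves $p$ and reverses $F$;
\item[$c_2$:] $F_r(-a,b+ra)$, by exchanging the fibers over $0$ and $\infty$;
\item[$c_3$:] $F_{-r}(a,-b)$, by exchanging the two sections;
\item[$c_4$:] $F_0(b,a)$ if $r=0$, by exchanging the factors;
\item[$c_5$:] $F_{r-2m}(a,b)$, if $a$ is a unit and $ma=0$;
\item[$c_6$:] $F_{r-2m}(a,b)$, if $a$ is a unit and $ma=b+ra$.
\end{itemize}
All but $c_4$ take fibers to fibers. For $n=1$, Theorem \ref{class} follows from $c_5$, since
the intersection form determines the parity of $r$. We assume from now on that $n>1$.

\begin{lemma}\label{section}
Let $\Sigma\subset F_r(a,b)$ be an invariant sphere of class $S+mF$, with rotation number $w$
at a pole which lies in the same component of the fixed-point set as $p$. Then $w=a$, and
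either $m=0$ or one of $c_5,c_6$ maps $F_r(a,b)$ to $F_{r-2m}(a,b)$.
\end{lemma}

\begin{proof}
By Lemma \ref{delta}, $w(S+mF)\in P$, so $w\in\{0,a\}$. If $w=0$, then $\Sigma$ is a pointwise
fixed side. Its class shows that it is a section, so $a=0$. Thus $w=a$ in any case. If $a$ is
a unit, then $a(S+mF)\in P$ gives $ma\in\{0,b+ra\}$, as required. Otherwise a nontrivial
subgroup fixes both $S$ and $\Sigma$ pointwise. They lie in the same component of its
fixed-point set, so they coincide and $m=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{class}}

\vspace{2mm}

Identify $X'=F_{r'}(a',b')$ with $X=F_r(a,b)$ by the given map, and use primes for objects
belonging to $X'$. The primitive classes of square zero are $\pm F$ and $\pm F^*$, where
$F^*=S+\frac r2F$ for even $r$ and $F^*=2S+rF$ for odd $r$. Applying $c_2,c_3$ to $X'$, we
arrange that $p$ and $p'$ lie in the same component of $X^G$, so that $P=P'$. Applying $c_1$
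if necessary, we arrange that $F'=F$ or $F'=F^*$.

\vspace{2mm}

{\bf Case (i): $F'=F$.} Then $S'=S+mF$ for some $m$, and $r'=r-2m$. Lemma \ref{section},
applied to $S'$, gives $a'=a$ and a standard diffeomorphism from $X$ to $F_{r'}(a,b)$. By
\eqref{P}, the multiples of $F$ in $P=P'$ form the set $\{0,bF\}=\{0,b'F\}$. Hence $b'=b$.

\vspace{2mm}

{\bf Case (ii): $F'=F^*$ and $r$ is even.} Apply Lemma \ref{section} to the fiber of $X'$
through $p'$, with $m=r/2$. It allows us to replace $X$ by $F_0(a,b)$ without changing the
ruling. Now $c_4$ makes $F'=\pm F$, and after normalizing again we are in Case (i).

\vspace{2mm}

{\bf Case (iii): $F'=F^*$ and $r$ is odd.} Then $r'$ is odd and $F\cdot F'=2$, so
$F=2S'+r'F'$ and the roles of $X$ and $X'$ are symmetric. A fiber of $X$ fixed pointwise by a
nontrivial subgroup would be a side of $X'$ of square zero, hence a fiber of $X'$. This is
impossible, so $b$ and $b+ra$ are units, and likewise $b'$ is a unit. We claim that
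\begin{equation}\label{odd}
a=2b',\quad rb'\in\{0,-b\},\qquad a'=2b,\quad r'b\in\{0,-b'\}.
\end{equation}
By symmetry it suffices to check the first two relations. For $n=2$ they follow from
$b=b'=b+ra=1$. For $n>2$ we have $2b'\neq0$, and they follow from
$b'F'=2b'S+rb'F\in P$.

Suppose that $n$ is even. Then $a$ and $a'$ are even, so the involution in $G$ fixes $S$ and
$S'$ pointwise. They lie in the same component of its fixed-point set and so coincide. Hence
$r'=r$ and $|r|=|S\cdot F'|=|S'\cdot F'|=1$. Now \eqref{odd} gives $(a',b')=\pm(a,b)$, and the
identity or $c_1$ maps $X$ to $X'$.

Suppose finally that $n$ is odd. Then $a$ is also a unit, so the action is pseudo-free and
$p=p'$. Here, and only here, we use that the given map is a diffeomorphism. The real
representation $T_pX$ is described both by the weights $(2b',b)$ and by $(2b,b')$, so
$b'=\pm b$ or $b'=\pm2b'$. The latter forces $n=3$, where $b'=\pm b$ holds anyway. Write
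$b'=\epsilon b$ with $\epsilon=\pm1$. By \eqref{odd}, $(a',b')=\epsilon(a,b)$, and each of
$r,r'$ is congruent to $0$ or $-\epsilon$ mod $n$. Put $m=(r-r')/2$, so that $ma=(r-r')b'$. If
$r\equiv r'\pmod n$, then $ma=0$. Otherwise $r+r'\equiv-\epsilon\pmod n$, and
$$
ma=2rb'-(r+r')b'=ra+b .
$$
Thus $c_5$ or $c_6$, followed by $c_1$ if $\epsilon=-1$, maps $X$ to $X'$. \qed

\end{document}
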